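# ParaTuck-2, DEDICOM and PARAFAC2 from few slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known uniqueness theorems and algebraic algorithms for ParaTuck-2, symmetric DEDICOM and PARAFAC2 need a number of slices that grows as the fourth power of the rank. We prove that four slices give generic uniqueness for symmetric DEDICOM and PARAFAC2 of every rank, and for ParaTuck-2 of ranks $(R,R)$ with $R\ge4$. Three slices do not. For all other ParaTuck-2 ranks we determine the threshold to within two slices. We also give an algebraic algorithm that needs only quadratically many slices.

## 1. Introduction

Let $\mathbb F=\mathbb R$ or $\mathbb C$, and let $R,S\ge2$. A *ParaTuck-2 decomposition* (PT2D) of ranks $(R,S)$ is a factorization

$$T_k=AD_kFE_kB^T,\qquad D_k=\operatorname{diag}(g_k),\quad E_k=\operatorname{diag}(h_k),\qquad k=1,\dots,K,$$

with $F\in\mathbb F^{R\times S}$. As in earlier work, $A$ and $B$ have at least as many rows as columns. The *symmetric model*, called DEDICOM in [1], has $B=A$, $E_k=D_k$ and $F=F^T$.

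The trivial ambiguities are:

- permuting and rescaling the columns of $A$ and $B$;
- moving a fixed diagonal factor between $F$ and all the $D_k$, or all the $E_k$;
- replacing $(D_k,E_k)$ by $(c_kD_k,c_k^{-1}E_k)$, where $c_k=\pm1$ in the symmetric model.

A decomposition is *unique* if every decomposition of the same slices, in the same model and with the same ranks, differs from it only by these. *Generic* means outside a proper algebraic subset of the parameter space. Competing decompositions are never assumed generic.

### Previous results

Harshman and Lundy [2] proved uniqueness of the PT2D under mild conditions on the factors, provided that the vectors $g_k\otimes g_k\otimes h_k\otimes h_k$ span a space of the largest possible dimension. They proved an analogue covering the symmetric model. These hypotheses require, respectively,

$$K\ge\binom{R+1}2\binom{S+1}2\qquad\text{and}\qquad K\ge\binom{R+3}4. \tag{1}$$

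Usevich [1] weakened the side conditions and gave the first algebraic algorithms, under the same bounds (1). To my knowledge, (1) is the best known for general ranks, both for uniqueness and for algorithms, even with generic factors.

For the symmetric model with $R=2$, ten Berge and Kiers [3] showed that four slices generically suffice and three do not. Simulations of Kiers, ten Berge and Bro [4] suggested that four suffice for larger ranks too. The recent preprint [5] proves identifiability in a related statistical model, again from a full-rank condition on the scalings. I have seen only part of it and make no quantitative comparison.

### New results

**Theorem 1.** For every $R\ge2$ and $K\ge4$, a generic symmetric decomposition is unique. For $K\le3$, uniqueness fails generically over $\mathbb C$. Over $\mathbb R$ it fails on a nonempty open set, even if $F$ is required to be positive definite.

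This also settles PARAFAC2, the model $X_k=AD_kB_k^T$ with $B_k^TB_k=F$. The matrices $X_kX_k^T$ follow the symmetric model, and $B_k$ is determined by $X_k$ and $AD_k$.

**Theorem 2.** Let $K_0=1+\left\lceil\frac S{R-1}+\frac R{S-1}\right\rceil$, and consider a generic PT2D.

(a) If $K<K_0$, its slices have infinitely many inequivalent decompositions.

(b) If $K\ge2+\left\lceil\frac S{R-1}\right\rceil+\left\lceil\frac R{S-1}\right\rceil$, it is unique.

(c) If $R=S\ge4$, it is unique if and only if $K\ge4$.

So the threshold always lies between $K_0$ and $K_0+2$. Indeed, for $R\ne S$ one of the ceilings in (b) equals 1. For $R=S=2,3$, part (b) gives 6, while $K_0=5,4$.

**Theorem 3.** A generic decomposition can be computed by solving linear systems of polynomial size and at most two eigenvalue problems, provided that

- $K\ge3RS$, for the PT2D with $\max(R,S)\ge3$;
- $K\ge2R^2-R-1$, for the symmetric model with $R\ge3$.

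For example, the numbers of slices at rank 10 are as follows.

| Model | Bound (1) | New algorithm | New uniqueness (sharp) |
|---|---|---|---|
| PT2D, $R=S=10$ | 3025 | 300 | 4 |
| Symmetric, $R=10$ | 715 | 189 | 4 |

The proofs use only linear algebra and standard facts about algebraic varieties.

## 2. From finitely many decompositions to one

### Reductions

Call $C_k=D_kFE_k$ the *core*. A core without zero entries determines $F,g_k,h_k$ up to trivial ambiguities: normalize $F=C_1$, and then the entrywise quotient $C_k/C_1$ is $g_kh_k^T$. So it suffices to determine the columns of $A$ and $B$ up to order and scale. In particular, generic uniqueness persists when slices are added.

In all our positive results, $KR\ge S$ and $KS\ge R$. The rows of the generic core slices then span $\mathbb F^S$, as the Vandermonde choice $F_{ij}=j^i$, $h_{jk}=j^{Rk}$ shows. Likewise their columns span $\mathbb F^R$. In the symmetric model, $C_1$ is already invertible.

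Hence the data determine the column spaces of $A$ and $B$. After choosing bases of these spaces, we may assume that $A$, $B$ and their competitors are square and invertible. Uniqueness then depends only on the core, so we may take $A=B=I$. We must show that every competing $\tilde A$ and $\tilde B$ is *monomial*, that is, a permutation matrix times a diagonal matrix.

It suffices to prove uniqueness over $\mathbb C$, since real parameters are Zariski dense.

### The parameter variety

Let $\mathcal C$ be the Zariski closure of the set of cores, and let $\mathcal C^\circ$ be its subset of arrays without zero entries. The image of a homomorphism of algebraic tori is a closed subgroup. Therefore $\mathcal C^\circ$ is smooth and consists exactly of the cores whose factors have no zero entries. Its tangent vectors are the arrays $C_{ijk}(\phi_{ij}+a_{ik}+b_{jk})$, with $\phi$ symmetric and $a=b$ in the symmetric model.

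Put $\mathcal P=GL_R\times GL_S\times\mathcal C$. Let $\mathcal X$ be the closure of the image of

$$\pi:(A,B,C)\mapsto(AC_kB^T)_k.$$

The torus $\Gamma$ of column rescalings acts freely on the irreducible variety $\mathcal P$ and preserves $\pi$. In the symmetric model, omit the factor $GL_S$. Thus $\dim\mathcal X\le d:=\dim\mathcal P-\dim\Gamma$, where

$$d=\begin{cases}RSK-(K-1)(R-1)(S-1)+R(R-1)+S(S-1)&\text{(PT2D)},\\ 3\binom R2+KR&\text{(symmetric)}.\end{cases} \tag{2}$$

**Lemma 4.** In either model, if $\dim\mathcal X=d$ for $K$ slices, then a generic decomposition with $K+1$ slices is unique.

*Proof.* The generic fibre of $\pi$ has dimension $\dim\Gamma$, so it is a finite union of $\Gamma$-orbits. The points whose core has a zero entry form a proper closed invariant subset of $\mathcal P$, whose image has dimension less than $d$. So the first $K$ slices have finitely many inequivalent decompositions, none with a zero in its core.

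Take $A=B=I$ and fix one of these decompositions. Suppose that it extends to the extra slice $\operatorname{diag}(g)F\operatorname{diag}(h)$ for a Zariski dense set of $(g,h)$. We show that $U=\tilde A^{-1}$ and $V=\tilde B^{-1}$ are monomial. The forms

$$c_{ab}(g,h)=\sum_{i,j}U_{ai}F_{ij}V_{bj}\,g_ih_j$$

are linearly independent. On a dense set they have the form $\tilde g_a\tilde F_{ab}\tilde h_b$. So for $a\ne a'$ and $b\ne b'$ there is a polynomial identity

$$c_{ab}c_{a'b'}=\lambda\,c_{ab'}c_{a'b},\qquad\lambda\ne0.$$

If $c_{ab}$ were irreducible, it would be proportional to $c_{ab'}$ or $c_{a'b}$. So it is reducible, and its coefficient matrix has rank one. All $2\times2$ minors of $F$ are nonzero. Hence, for all $a,b$, row $a$ of $U$ or row $b$ of $V$ has a single nonzero entry. It follows that $U$ or $V$ is monomial.

Say $U$ is monomial, and normalize $U=I$. Then $c_{ab}=g_a\ell_{ab}(h)$ with $\ell_{ab}=\sum_jF_{aj}V_{bj}h_j$. Since $\ell_{ab}$ is not proportional to $\ell_{ab'}$, the identity makes it proportional to $\ell_{a'b}$. The nonzero minors of $F$ now force $V$ to be monomial.

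In the symmetric model, put $V=U$ and $h=g$. The forms $c_{ab}$ with $a\le b$ are independent and satisfy $c_{aa}c_{bb}=\lambda c_{ab}^2$. A squarefree $c_{aa}$ would divide $c_{ab}$ for $b\ne a$, which is impossible. So $c_{aa}$ is a square and has rank one. The principal $2\times2$ minors of $F$ are nonzero, so $U$ is monomial.

Thus a generic extra slice excludes each of the finitely many inequivalent competitors. The set of nonunique parameters is constructible by Chevalley's theorem. Its generic fibre over the parameters of the first $K$ slices is not dense, so the set itself is not dense. ∎

## 3. Proof of Theorem 1

**Four slices suffice.** Let $K=3$ and $A=F=I$. Choose positive $g_{ik}$ such that, for each $i\ne j$, the three ratios $g_{ik}/g_{jk}$ are distinct. The first variation of the entry $(i,j)$ of $T_k$, for $i<j$, is

$$\dot A_{ij}\,g_{jk}^2+\dot F_{ij}\,g_{ik}g_{jk}+\dot A_{ji}\,g_{ik}^2.$$

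By the Vandermonde determinant, these three numbers can be prescribed arbitrarily. Different pairs $i<j$ use different variables, and the $\dot g_{ik}$ control the diagonal entries. So the differential is onto the space of triples of symmetric matrices. Hence $\dim\mathcal X=3\binom{R+1}2=d$, and Lemma 4 applies.

**Three slices do not.** We embed the rank-two ambiguity found in [3]. In the point above, change $F_{12}=F_{21}$ to a small $\varepsilon>0$. The differential is still onto. The leading $2\times2$ blocks $M_1,M_2,M_3$ of the slices are positive definite and linearly independent.

Let $\sigma=(1,1,-1)$, and define a real symmetric $L$ by $\operatorname{tr}(LM_k)=\sigma_k\sqrt{\det M_k}$. Both signs occur, so $L$ is indefinite. Thus $L=(uv^T+vu^T)/2$ with $u,v$ real and independent. Let $U$ have rows $u^T,v^T$, and put $N_k=UM_kU^T$. Then

$$(N_k)_{12}=\sigma_k\sqrt{\det M_k},\qquad (N_k)_{11}(N_k)_{22}=\bigl(1+(\det U)^2\bigr)(N_k)_{12}^2.$$

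Therefore $N_k=\tilde D_k\begin{pmatrix}1&f\\f&1\end{pmatrix}\tilde D_k$, where

$$f=\bigl(1+(\det U)^2\bigr)^{-1/2}<1,\qquad \tilde D_k=\operatorname{diag}\Bigl(\sqrt{(N_k)_{11}},\ \sigma_k\sqrt{(N_k)_{22}}\Bigr).$$

This gives a second real decomposition, with $\tilde A=U^{-1}\oplus I$ and $\tilde F$ positive definite. One entry of its core changes sign with $k$, which no entry of the original core does. So $\tilde A$ is not monomial.

By the submersion theorem, the slices of any parameter point near the second decomposition also have a decomposition near the first. This gives the required real open set. The complex nonuniqueness locus is constructible and contains this set, so it contains a nonempty Zariski open set. Deleting slices handles $K<3$. ∎

## 4. Proof of Theorem 2(a) and (b)

If $K<K_0$, then $d>RSK$ by (2). Near a generic real or complex point, the constant rank theorem gives a fibre of dimension greater than $\dim\Gamma$. This proves (a).

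Now differentiate $\pi$ at $A=B=I$, with $\dot A=X$ and $\dot B^T=Y$. Multiply slice $k$ by $D_k^{-1}$ on the left and $E_k^{-1}$ on the right. The result is

$$D_k^{-1}XD_kF+FE_kYE_k^{-1}+\dot F+a_kF+Fb_k, \tag{3}$$

where $\dot F$ is arbitrary and $a_k,b_k$ are arbitrary diagonal matrices.

**Lemma 5.** Let $r=R-1$, let $rq\ge S$, and put $E_k=\operatorname{diag}(2^{rjk})_{j=1}^S$ for $0\le k\le q$. The following holds for generic $F$. If

$$FE_kYE_k^{-1}=M+a_kF+Fb_k\qquad(0\le k\le q)$$

for some matrix $M$ and diagonal $a_k,b_k$, then $Y$ is diagonal.

*Proof.* Divide entrywise by $F$. The claim says that a linear map on matrices $Y$ with zero diagonal is injective, its target being arrays modulo those of the form $\phi_{ij}+a_{ik}+b_{jk}$. This is an open condition on $F$, so one example suffices.

Index the rows by $0\le i\le r$ and take $F_{ij}=2^{ij}$. Set $Y_{sj}=0$ for $s\notin\{1,\dots,S\}$, and put $f_j(m)=\sum_uY_{j+u,j}2^{um}$. The hypothesis reads

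$$f_j(i+rk)=\phi_{ij}+a_{ik}+b_{jk}.$$

Take a first difference in each of $i,j,k$. For $1\le j<S$ we get

$$\sum_{u=-j}^{S-j}\bigl(Y_{j+1+u,\,j+1}-Y_{j+u,\,j}\bigr)(2^u-1)(2^{ru}-1)\,2^{um}=0\qquad(0\le m<rq).$$

There are $S$ terms with $u\ne0$, and $rq\ge S$. By Vandermonde, all their coefficients vanish. So for $u\ne0$, the entry $Y_{j+u,j}$ does not depend on $j$. It is zero at $j=1$ or at $j=S$, hence for all $j$. ∎

Let $q=\lceil S/(R-1)\rceil$ and $q'=\lceil R/(S-1)\rceil$, and use slices $0,\dots,q+q'$.

- For $0\le k\le q$, take $D_k=I$ and choose $E_k$ by Lemma 5.
- For $k=0,q+1,\dots,q+q'$, take $E_k=I$ and choose $D_k$ by Lemma 5 applied to $F^T$.

The two choices agree at $k=0$. If $F$ is generic and (3) vanishes, the first group of slices forces $Y$ to be diagonal, and the second forces $X$ to be diagonal. The variation of the core is determined by $X$ and $Y$. So the kernel of $d\pi$ has dimension $R+S=\dim\Gamma$, and $\dim\mathcal X=d$. Lemma 4 gives (b). ∎

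## 5. Proof of Theorem 2(c)

Let $R=S=n\ge4$. Then $K_0=4$, so it remains to prove uniqueness for $K=4$. Here $d=3n^2+4n-3$.

Lemma 4 does not apply, because three slices leave infinitely many decompositions. We instead show that the tangent space of $\mathcal X$ determines $A$. This is in the spirit of the tangential criteria for tensor rank decompositions [6].

### 5.1. A lemma on four indices

Put $G_i=(g_{ik})_{k=1}^4$ and $H_i=(h_{ik})_{k=1}^4$. Products and quotients of vectors are entrywise, and orthogonality refers to the standard bilinear form. For $i\ne j$, define

$$\rho_{ij}=G_j/G_i,\qquad\tau_{ij}=H_i/H_j.$$

Let $m_{ij}$ span the line $\{\mathbf1,\rho_{ij},\tau_{ij}\}^\perp\subset\mathbb C^4$. Then $m'_{ij}=\rho_{ij}m_{ij}$ spans $\{\mathbf1,1/\rho_{ij},\tau_{ij}/\rho_{ij}\}^\perp$. Consider the equations

$$(P_i-P_j)\,m_{ij}=x_{ij}\,m'_{ij}\qquad(i\ne j), \tag{4}$$

whose unknowns are scalars $x_{ij}$ and linear maps $P_i:\mathbf1^\perp\to\mathbb C^4$.

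**Lemma 6.** For four indices and generic $G_i,H_i$, every solution of (4) with $x_{12}=x_{23}=x_{32}=0$ has $P_1=P_2=P_3=P_4$, and hence $x=0$.

*Proof.* After normalizing $P_1=0$, the claim is that a homogeneous linear system has only the zero solution. This is an open condition on the lines spanned by the $m_{ij}$ and $m'_{ij}$. So it suffices to check it in a limit. Take

$$G_1=\mathbf1,\quad G_2=(t,1,t^{-1},1),\quad G_3=(t^{-1},1,t,1),\quad G_4=(3,2,1,1),$$

$$H_i=(1,t^{-3i},1,t^{3i}),$$

and let $t\to\infty$. Projectively, $\tau_{ij}$ and $\tau_{ij}/\rho_{ij}$ tend to $e_2$ if $i<j$, and to $e_4$ if $i>j$. The pair $(\rho_{ij},1/\rho_{ij})$ tends to $(e_1,e_3)$ for $ij=12,34$, and to $(e_3,e_1)$ for $ij=13,23,24$. Finally, $\rho_{14}=(3,2,1,1)$.

Writing $e_{ab}=e_a-e_b$, the limit lines are spanned by the following vectors.

| $ij$ | $m_{ij}$ | $m'_{ij}$ | $m_{ji}$ | $m'_{ji}$ |
|---|---|---|---|---|
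| $12,\ 34$ | $e_{34}$ | $e_{14}$ | $e_{12}$ | $e_{32}$ |
| $13,\ 23,\ 24$ | $e_{14}$ | $e_{34}$ | $e_{32}$ | $e_{12}$ |
| $14$ | $e_{34}$ | $e_{34}$ | $(3,-4,1,0)$ | $(1,-2,1,0)$ |

Put $P_{ij}=P_i-P_j$, $U=\langle e_{14},e_{32}\rangle$ and $U'=\langle e_{34},e_{12}\rangle$. The intersection $U\cap U'$ is spanned by $w=e_{14}+e_{32}=e_{34}+e_{12}$.

By hypothesis, $P_{23}$ vanishes on $U$, and $P_{12}e_{34}=0$. So $P_{12}w=P_{13}w$ lies in $\langle e_{32}\rangle\cap U'=0$. By the second row of the table, $P_{13}$ vanishes on $U$. Thus $P_1,P_2,P_3$ agree on $U$.

Next, $P_{34}w=P_{24}w$ lies in $U\cap U'$, so it equals $\lambda w$ for some $\lambda$. On $U$, the map $P_{14}=P_{24}$ therefore sends $e_{14}$ to $\lambda e_{34}$ and $e_{32}$ to $\lambda e_{12}$. Applying $P_{14}$ to $m_{41}+3m_{14}=3e_{14}+4e_{32}$ gives

$$-x_{41}(1,-2,1,0)+3x_{14}e_{34}=\lambda\,(4,-4,3,-3).$$

The first two coordinates force $\lambda=x_{41}=0$, and then $x_{14}=0$.

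So all the $P_i$ agree on $U$. Also, $P_{34}w=0$ gives $P_{34}e_{34}=0$ by the first row of the table. Thus $P_{12}$, $P_{14}$ and $P_{34}$ all kill $e_{34}$. Since $U+\langle e_{34}\rangle=\mathbf1^\perp$, the $P_i$ are equal. ∎

### 5.2. The tangent space

Let $\mathcal T$ be the space of all quadruples (3). Let $\mathcal N$ be the space of matrices $X$ with zero diagonal such that

$$(c_kD_k^{-1}XD_kF)_{k=1}^4\in\mathcal T\qquad\text{for every }c\in\mathbb C^4.$$

Put $\omega(X,X')=(XX'-X'X)_{22}$. This bilinear form depends only on the off-diagonal entries of $X$ and $X'$.

**Lemma 7.** Generically $\dim\mathcal T=d$, and $\mathcal N$ contains neither of the following:

(i) a nonzero matrix whose $b$-th row and $b$-th column both vanish, for some $b$;

(ii) a subspace of dimension $n-1$ on which $\omega$ vanishes identically.

*Proof.* Fix $G_i,H_i$ such that Lemma 6 holds for every ordered choice of four distinct indices. Let $F=I+\varepsilon N$, where $N$ is a generic matrix with zero diagonal.

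In (3), replace $(a_k,b_k)$ by $(a_k+\delta_k/\varepsilon,\,-\delta_k/\varepsilon)$, with $\delta_k$ diagonal. The last two terms become $a_kF+\delta_kN-N\delta_k$. Thus, for $\varepsilon\ne0$, the space $\mathcal T$ is the image of a linear map that is polynomial in $\varepsilon$. Let $\mathcal T_0$ be the image of this map at $\varepsilon=0$.

Write $p_i=((\delta_k)_{ii})_k\in\mathbb C^4$. In $\mathcal T_0$ the diagonal entries are arbitrary. For $i\ne j$, the four entries in position $(i,j)$ form the vector

$$X_{ij}\rho_{ij}+Y_{ij}\tau_{ij}+\dot F_{ij}\mathbf1+N_{ij}(p_i-p_j). \tag{5}$$

Suppose $m_{ij}\cdot(p_i-p_j)=0$ for all $i\ne j$. Lemma 6, with $P_i=e_1p_i^T$ and $x=0$, shows that the $p_i$ are equal modulo $\mathbf1$. So the map $p\mapsto(m_{ij}\cdot(p_i-p_j))_{i\ne j}$ has rank $3n-3$, and

$$\dim\mathcal T_0=4n+3n(n-1)+3n-3=d.$$

Since always $\dim\mathcal T\le d$, equality holds for small $\varepsilon\ne0$, and $\mathcal T\to\mathcal T_0$ in the Grassmannian.

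Define $\mathcal N_0$ as $\mathcal N$ was defined, but with $F=I$ and $\mathcal T_0$. Take $c=e_k$ and pair (5) with $m_{ij}$. We find that $X\in\mathcal N_0$ if and only if, for each $k$, there are vectors $p_i^{(k)}$ with

$$X_{ij}(m'_{ij})_k=N_{ij}\,m_{ij}\cdot\bigl(p_i^{(k)}-p_j^{(k)}\bigr)\qquad(i\ne j).$$

Take the $p_i^{(k)}$ as the rows of $P_i$. Then

$$\mathcal N_0=\{(N_{ij}x_{ij}):x\in\mathcal L\},$$

where $\mathcal L$ is the space of all $x$ for which (4) is solvable. The space $\mathcal L$ does not depend on $N$.

For distinct $a,b,c$, apply Lemma 6 to $a,b,c$ and each further index. It shows that $x\mapsto(x_{ab},x_{bc},x_{cb})$ is injective on $\mathcal L$. This excludes (i) for $\mathcal N_0$. It also excludes (ii), unless $n=4$ and $\dim\mathcal L=3$.

In that case, choose $x,x'\in\mathcal L$ with $(x_{23},x_{32})=(1,0)$ and $(x'_{23},x'_{32})=(0,1)$. On the corresponding elements of $\mathcal N_0$, the form $\omega$ equals

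$$\sum_{j\ne2}N_{2j}N_{j2}\,(x_{2j}x'_{j2}-x'_{2j}x_{j2}).$$

This is a nonzero polynomial in $N$. As $N$ is generic, (ii) is excluded here too.

Finally, consider the nonempty Zariski open set of parameters where $\dim\mathcal T=d$. On it, the existence of (i) or (ii) is a closed condition, because projective spaces and Grassmannians are complete. If it held everywhere, letting $\varepsilon\to0$ and using compactness would produce (i) or (ii) in $\mathcal N_0$. So it fails generically. ∎

### 5.3. Conclusion of the proof

By Lemma 7, $\dim\mathcal X=d$. A generic $T$, taken with $A=B=I$, is a smooth point of $\mathcal X$. Its tangent space, rescaled as in (3), is $\mathcal T$.

Take any decomposition of $T$, and consider the $n$-dimensional commutative algebra

$$\mathcal A=\{\tilde A\Delta\tilde A^{-1}:\Delta\text{ diagonal}\}.$$

For $X\in\mathcal A$ and $c\in\mathbb C^4$, the line $s\mapsto(T_k+sc_kXT_k)_k$ lies in $\mathcal X$, since moving along it only changes the $\tilde D_k$. So $(c_kD_k^{-1}XD_kF)_k\in\mathcal T$. The same holds for every diagonal $X$. Hence the off-diagonal part of every element of $\mathcal A$ lies in $\mathcal N$.

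Suppose the only diagonal matrices in $\mathcal A$ are scalars. Then these off-diagonal parts form a space of dimension $n-1$. The form $\omega$ vanishes on it by commutativity, which contradicts Lemma 7(ii).

So $\mathcal A$ contains a nonscalar diagonal matrix. A suitable polynomial in that matrix is a diagonal idempotent $e\in\mathcal A$ with $e\ne0,I$. For $X\in\mathcal A$, both $eX=eXe$ and $(I-e)X=(I-e)X(I-e)$ lie in $\mathcal A$. Each has a zero row and a zero column with the same index. By Lemma 7(i), both are diagonal.

Thus $\mathcal A$ is the algebra of diagonal matrices, and $\tilde A$ is monomial. Transposing the slices gives the same conclusion for $\tilde B$. ∎

## 6. Proof of Theorem 3

### 6.1. The algorithm

Compress so that $A$ and $B$ are square. Transpose if necessary so that $R\le S$; then $S\ge3$. Let $\mathcal M=\mathbb F^{R\times S}$ for the PT2D, and let $\mathcal M$ be the space of symmetric matrices in the symmetric model.

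1. Solve the linear system that defines
$$\mathcal S=\{\Phi:\mathcal M\to\mathbb F^{R\times S}\text{ linear}\ :\ T_k^T\Phi(T_k)\text{ is symmetric for every }k\}.$$
2. Choose right inverses $T_k^+$. Compute
$$\mathcal U_{kl}=\{\Phi(T_k)T_k^+-\Phi(T_l)T_l^+:\Phi\in\mathcal S\},\qquad\mathcal D=\mathcal U_{12}\cap\mathcal U_{13}\cap\mathcal U_{23}.$$
3. For generic $X,X'\in\mathcal D$, take the eigenvectors $a_1,\dots,a_R$ of $X^{-1}X'$ as the columns of $A$.
4. For the PT2D, choose a generic $\Phi\in\mathcal S$. Take the eigenvectors of $y\mapsto\Phi(a_2y^T)^Ta_1$ as the columns of $B$.
5. Factor the core $A^{-1}T_kB^{-T}$ as in Section 2.

Step 1 has at most $(RS)^2$ unknowns. Like the lifting in [1], it looks for quadratic relations satisfied by the slices. The saving arises because each slice now contributes a matrix equation, where in [1] it contributes a scalar one.

Write $\Phi(ACB^T)=A^{-T}\Psi(C)B^T$. The condition becomes symmetry of $C_k^T\Psi(C_k)$.

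Let $C=DFE$, with variable $D=\operatorname{diag}(g)$ and $E=\operatorname{diag}(h)$. In the symmetric model, $h=g$. Since $F$ has no zero entries, the entries of $\Psi(C)$ are arbitrary bilinear forms in $(g,h)$, or arbitrary quadratic forms in $g$.

Put $Z=D\Psi(C)E^{-1}$, so that $C^T\Psi(C)=E(F^TZ)E$. Let $F_r$ denote row $r$ of $F$. The condition is that the function

$$w_\Psi=\sum_{r,s}Z_{rs}\;F_r\wedge e_s$$

vanishes at the $K$ sample points. The Laurent monomials that can occur in $Z$ are listed below. Their coefficients in the listed positions are arbitrary.

| Model | Type | Monomial | Positions in $Z$ |
|---|---|---|---|
| PT2D | I | $g_ag_bh_j/h_s$, with $j\ne s$ | $(a,s),(b,s)$ |
| PT2D | II | $g_ag_b$ | rows $a,b$ |
| Symmetric | I | $g_ag_bg_c/g_s$, with $s\notin\{a,b,c\}$ | $(a,s),(b,s),(c,s)$ |
| Symmetric | II | $g_ag_b$ | rows $a,b$ and the diagonal |

The indices $a,b,c$ may coincide.

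### 6.2. The identities

**Lemma 8.** For generic $F$, the function $w_\Psi$ vanishes identically if and only if

$$\Psi(C)=\Sigma C+\operatorname{diag}(Lg)\,FE+q(g)I. \tag{6}$$

Here $\Sigma$ is symmetric, $L$ is any $R\times R$ matrix, and $q$ is a quadratic form. The last term is present only in the symmetric model.

*Proof.* Each term of (6) makes $C^T\Psi(C)$ symmetric. For the converse, treat each monomial separately.

For type I, the relevant rows of $F$ are independent modulo $e_s$. For the PT2D this uses $S\ge3$. So the coefficients of these monomials vanish.

For type II, put $J=\{a,b\}$, and let $Z'$ be the coefficient matrix of $g_ag_b$. For the PT2D, the condition is $\sum_{r\in J}F_r\wedge Z'_r=0$. Expand in a basis containing the rows $F_r$. This gives $Z'=\Sigma'F$, with $\Sigma'$ symmetric and supported on $J\times J$ (Cartan's lemma).

In the symmetric model, let $z_r=Z'_{rr}$ for $r\notin J$. Restrict the symmetric bilinear form $F^TZ'$ to $\{x:(Fx)_J=0\}$, using the coordinates outside $J$. Its matrix is $F'\operatorname{diag}(z)$, where $F'$ is the Schur complement of $F_{JJ}$. Since $F'$ is symmetric and generically has no zero entries, the $z_r$ are all equal. The identity matrix is itself a solution. Subtracting a multiple of it reduces to the previous case.

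Summing over all monomials gives

$$Z=\bigl(D\Sigma D+D\operatorname{diag}(Lg)\bigr)F+q(g)I,$$

which is (6). ∎

**Lemma 9.** If $\mathcal S$ consists exactly of the maps (6), the algorithm is generically correct.

*Proof.* Let $\mathcal D_0=\{A^{-T}\Delta A^{-1}:\Delta\text{ diagonal}\}$. By (6),

$$\Phi(T_k)T_k^+=A^{-T}\bigl(\Sigma+\operatorname{diag}(Lg_k)D_k^{-1}\bigr)A^{-1}+q(g_k)T_k^{-1},$$

where the last term occurs only in the symmetric model. For $k\ne l$, the vectors $g_k$ and $g_l$ are not proportional. So the numbers $L_r\cdot(g_k/g_{rk}-g_l/g_{rl})$ can be prescribed independently. For the PT2D, this gives $\mathcal U_{kl}=\mathcal D_0$.

In the symmetric model, it gives

$$\mathcal D_0\subseteq\mathcal U_{kl}\subseteq\mathcal D_0+\langle T_k^{-1},T_l^{-1}\rangle.$$

The entries $(2,3),(1,3),(1,2)$ of $C_1^{-1},C_2^{-1},C_3^{-1}$ form a row and column rescaling of the invertible matrix $(g_{ik})_{i,k\le3}$. So $T_1^{-1},T_2^{-1},T_3^{-1}$ are independent modulo $\mathcal D_0$.

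Hence $\mathcal D=\mathcal D_0$ in both models. It follows that $X^{-1}X'=A\Delta A^{-1}$ with $\Delta$ diagonal and distinct eigenvalues, which justifies step 3.

For the PT2D, (6) reads

$$\Psi(C)_{rs}=\sum_i\bigl(\Sigma_{ri}+L_{ri}F_{rs}/F_{is}\bigr)C_{is}.$$

So the map in step 4 multiplies column $s$ of $B$ by $\Sigma_{12}+L_{12}F_{1s}/F_{2s}$. These eigenvalues are generically distinct. ∎

It remains to show that, for the stated $K$, a function $w_\Psi$ vanishing at $K$ generic points is identically zero. This is a rank condition, so we may work over $\mathbb C$.

### 6.3. Interpolation of vector-valued Laurent polynomials

Say that a finite family of subspaces $W_\chi\subseteq V$, with repetitions allowed, has *load at most $\mu$* if

$$\sum_\chi\dim(W_\chi\cap M)\le\mu\dim M\qquad\text{for every subspace }M\subseteq V.$$

The next proof adapts the stationarity argument of Ådlandsvik, Nenashev, and Blomenhofer and Casarotti; see [7].

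**Lemma 10.** Let the $\chi$ be distinct Laurent monomials on a torus. Let $W=\bigoplus_\chi\chi W_\chi$, a space of $V$-valued functions. Suppose $(W_\chi)$ has load at most $\mu$, a positive integer. Then no nonzero element of $W$ vanishes at $\mu+\dim V-1$ generic points.

*Proof.* Define

$$M_k(x_1,\dots,x_k;y)=\{w(y):w\in W,\ w(x_1)=\dots=w(x_k)=0\}.$$

Let $r_k$ be its generic dimension, so that $M_k$ is a rational map to a Grassmannian. We have $\dim V\ge r_0\ge r_1\ge\cdots$.

Suppose $r_{k+1}=r_k>0$. Then $M_{k+1}=M_k$ generically, so $M_{k+1}$ does not depend on $x_{k+1}$. By symmetry it depends on no $x_i$. The space $W$ is invariant under translation in the torus, so $M_{k+1}$ does not depend on $y$ either. Call this constant subspace $M$.

A function in $W$ that vanishes at $k$ generic points now takes all its values in $M$. It therefore lies in $W_M=\bigoplus_\chi\chi(W_\chi\cap M)$.

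Take $k+2$ generic points. We can prescribe any value in $M$ at one of them and zero at the others, and the function that does so lies in $W_M$. Hence

$$(k+2)\dim M\le\dim W_M\le\mu\dim M.$$

So from $k=\mu-1$ onward, $r_k$ decreases strictly until it reaches zero. Thus $r_{\mu-1+\dim V}=0$, which is the claim. ∎

We bound loads with three rules.

**(L1)** A single subspace has load at most 1, and load bounds add under unions of families.

**(L2)** Suppose the subspaces are spanned by subsets of one linearly independent set, and each vector is used at most $\mu$ times. Then the load is at most $\mu$.

To see this, extend the set to an ordered basis. The nonzero vectors of $M$ have exactly $\dim M$ distinct leading indices. Each leading index of $W_\chi\cap M$ is one of these, and is also used by $W_\chi$.

**(L3)** Put $V_s=\mathbb C^S\wedge e_s$. If for each $s$ we have a family inside $V_s$ with load at most $\mu$, then their union has load at most $2\mu$.

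Indeed, (L2) applied to the basis $e_s\wedge e_t$ gives $\sum_s\dim(M\cap V_s)\le2\dim M$.

### 6.4. Counting slices

The space $W=\{w_\Psi\}$ has the form required by Lemma 10. Here $W_\chi$ is spanned by the vectors $F_r\wedge e_s$ at the positions listed in Section 6.1. We take

$$V=\langle F_1,\dots,F_R\rangle\wedge\mathbb C^S,\qquad\dim V=RS-\tbinom{R+1}2.$$

**Symmetric model.** For fixed $s$, the vectors $F_r\wedge e_s$ with $r\ne s$ are independent. Each is used by $\binom R2$ monomials of type I. By (L2) and (L3), type I has load at most $2\binom R2$. There are $\binom{R+1}2$ monomials of type II. By (L1) and Lemma 10, it suffices to take

$$K\ge2\tbinom R2+\tbinom{R+1}2+\tbinom R2-1=2R^2-R-1.$$

**PT2D.** The type II spaces are $\langle F_a,F_b\rangle\wedge\mathbb C^S$ for $a\le b$. Extend the rows of $F$ to a basis of $\mathbb C^S$. Each wedge of two basis vectors is used at most $2R-1$ times, so type II has load at most $2R-1$.

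For each $s$, type I consists of $S-1$ copies of the family

$$\mathcal F_s=\{\langle F_a,F_b\rangle\wedge e_s:a\le b\}.$$

*Case $R<S$.* The vectors $F_r\wedge e_s$ are independent, so $\mathcal F_s$ has load at most $R$. The total load is at most

$$\mu=2R(S-1)+2R-1=2RS-1,$$

and $\mu+\dim V-1<3RS$.

*Case $R=S$.* Any $R-1$ of the vectors $F_r\wedge e_s$ are independent. We claim that $\mathcal F_s$ has load at most $R+2$.

For $R=3$, the family consists of three distinct lines and three copies of the plane $V_s$. Its load is at most 5 by (L1) and (L2).

For $R\ge4$ and each $c$, the subfamily with $a,b\ne c$ has load at most $R-1$. Every member of $\mathcal F_s$ belongs to at least $R-2$ of these $R$ subfamilies. So the load is at most $R(R-1)/(R-2)\le R+2$.

We may therefore take $\mu=2(R+2)(R-1)+2R-1$, and then

$$\mu+\dim V-1=3R^2-\tfrac12(R-3)(R-4)\le3R^2.$$

In every case, Lemmas 8 and 10 show that $\mathcal S$ consists exactly of the maps (6). Lemma 9 completes the proof of Theorem 3. ∎

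## 7. Scope and open questions

Our theorems concern exact data and generic factors. The explicit hypotheses of [1, 2] also cover some special factors, when (1) holds. Two questions remain open here: whether the gap of two slices in Theorem 2 can be closed for all ranks, and whether a polynomial-time algorithm exists with a bounded number of slices.
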